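\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calA}{\mathcal A}
\newcommand{\Ex}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pdet}{\Phi^{\rm det}}
\newcommand{\Puni}{\Phi^{\rm uni}}
\newcommand{\Pexp}{\Phi^{\rm exp}}

\title{\textbf{The Power of Randomization in Frugal Mechanism Design}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer who hires a team of agents through a truthful mechanism may have to pay much more than a competitive price. The frugality ratio measures this excess. The optimal mechanisms known for paths, flows and vertex covers are deterministic, and their ratios are eigenvalues. We show that general set systems behave differently: randomization can lower the optimal frugality ratio by a polynomial factor, under each of the two standard benchmarks.

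For the buyer-optimal Nash benchmark, we give set cover systems with $n$ agents on which every deterministic mechanism has ratio $\Omega(n^{1/2})$, while a simple lottery over truthful mechanisms has ratio $O(n^{1/4})$. For the buyer-pessimal benchmark, we give systems on which truthfulness in expectation beats every such lottery by a factor $n^{\Omega(1)}$. Neither lower bound uses a computational assumption. It follows that no lower bound which also applies to randomized mechanisms can determine the deterministic frugality ratio of all set systems, even up to a subpolynomial factor.

Our mechanisms come from one general scheme. The same scheme turns any approximation algorithm, for any set system, into a polynomial-time universally truthful mechanism whose approximation ratio is worse by a factor $O(\log n)$.
\end{abstract}

\section{Introduction}

Suppose that a city needs a number of services, and that each of several contractors offers some of them. A contractor knows what the work would cost him, but the city does not. The city has to hire a group that provides all the services, and it wants to spend as little as it can.

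This is an instance of \emph{hiring a team}~\cite{AT02,Talwar,KKT}. There is a set $\calE$ of agents with private costs, and a family $\calF$ of feasible teams. A mechanism collects bids, selects a team and pays its members. It is \emph{truthful} if bidding one's cost is a dominant strategy. Truthfulness can be expensive, because each winner must be paid the highest bid with which he would still have won. The \emph{frugality ratio} compares the total payment with the price of the team in a first-price auction under full information. Two benchmarks are standard: the cheapest equilibrium price $\nu$ of Karlin, Kempe and Tamir~\cite{KKT}, and the most expensive one, $\mu$, of Elkind, Goldberg and Goldberg~\cite{EGG}.

Chen, Elkind, Gravin and Petrov~\cite{CEGP} and Kempe, Salek and Moore~\cite{KSM} found mechanisms with optimal $\mu$-frugality for edge-disjoint paths and for vertex covers. These mechanisms are deterministic: they prune the system and scale the bids by an eigenvector. The matching lower bound of~\cite{CEGP} integrates the payments over a family of cost vectors and applies Young's inequality. Chen et al.\ ask how far their approach reaches. One might hope that every set system has a similar theory, with a deterministic mechanism on one side and an averaging argument on the other. We show that this is false.

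\subsection{Our Results}

A mechanism is \emph{universally truthful} if it is a lottery over deterministic truthful mechanisms. It is \emph{truthful in expectation} if honest bidding maximizes expected utility. For a benchmark $B$, write $\Pdet_B\ge\Puni_B\ge\Pexp_B$ for the best frugality ratios in the three classes. Our main result is that each of these inequalities can hide a polynomial gap.

\paragraph{Lotteries over Truthful Mechanisms.}
We construct set cover systems with $n$ agents for which
\[
\Pdet_\nu=\Omega(n^{1/2})\qquad\text{and}\qquad\Puni_\nu=O(n^{1/4})
\]
(Theorems~\ref{thm:sc-upper} and~\ref{thm:sc-lower}). The randomized mechanism runs in polynomial time and uses a single random index. For vertex cover the gap is at most $2$, so the phenomenon appears on passing from vertex cover to set cover.

\paragraph{Truthfulness in Expectation.}
We construct set systems with $n$ agents for which
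\[
\Puni_\mu=\Omega(n^{1/50})\cdot\Pexp_\mu
\]
(Theorems~\ref{thm:p-upper} and~\ref{thm:p-lower}). Each agent has one private parameter, and neither computation nor communication is restricted. We have not tried to optimize the exponent.

\paragraph{Consequences for Lower Bounds.}
On the first family, no argument that averages payments over a distribution of cost vectors can prove more than $O(n^{1/4})$, although the truth is $\Omega(n^{1/2})$. On the second, a polynomial factor is lost by any argument that uses only monotonicity and the convex hull of the feasible sets. The second family also gives a polynomial gap in expected payments for a correlated prior (Corollary~\ref{cor:barrier}).

\paragraph{A General Scheme.}
Both mechanisms start from a selection rule that need not be monotone, and repair it by hiring extra agents. This idea also shows when the gaps cannot occur (Theorem~\ref{thm:limits}). In addition, it converts any $\lambda$-approximation algorithm for a set system into a universally truthful $O(\lambda\log n)$-approximation (Theorem~\ref{thm:blackbox}).

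\subsection{Related Work}

The study of overpayment goes back to Nisan and Ronen~\cite{NR} and Archer and Tardos~\cite{AT02}. Later work treats paths~\cite{ESS,KKT}, set cover~\cite{Talwar,Cal}, vertex cover~\cite{EGG,CEGP,KSM}, and flows and cuts~\cite{CEGP,KSM}. We know of no earlier set system on which randomization improves the frugality ratio. Our constructions use the non-monotonicity of the benchmarks, observed in~\cite{EGG,CK}. They also borrow a device from the vertex cover examples of~\cite{EGG}: a clique makes a cost count many times in equilibrium, and a pendant vertex can undo this.

Randomization has been studied for other objectives. Mehta and Vazirani~\cite{MV} show that the two randomized notions of truthfulness are equivalent for digital goods. Dobzinski and Dughmi~\cite{DD} separate them for multi-parameter bidders under polynomial communication. For selling one item to correlated bidders, Dobzinski, Fu and Kleinberg~\cite{DFK} exhibit a constant revenue gap. Minooei and Swamy~\cite{MS} study payment minimization with correlated costs.

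Earlier prior-free reductions from truthful mechanisms to algorithms for covering problems need special algorithms, such as approximation schemes or LP roundings~\cite{BKV,LS}. For single-parameter welfare maximization with arbitrary feasibility constraints, black-box reductions must lose a polynomial factor~\cite{CIL}. The random perturbation of bids in our reduction resembles the self-resampling of Babaioff, Kleinberg and Slivkins~\cite{BKS}, who use it to compute payments for rules that are already monotone.

\section{Preliminaries}

A \emph{set system} $(\calE,\calF)$ consists of $n$ agents and a family of feasible sets. Throughout, supersets of feasible sets are feasible, and the system is \emph{monopoly-free}: every agent is omitted by some feasible set. Agent $e$ has a cost $c(e)\ge0$, and $c(S)=\sum_{e\in S}c(e)$. We write $(t,c_{-e})$ for $c$ with the cost of $e$ replaced by $t$. A mechanism always selects a feasible set, pays every winner at least his bid, and pays nothing to the losers.

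\begin{theorem}[\cite{AT01,AT02}]\label{thm:myerson}
A deterministic mechanism is truthful if and only if a winner who lowers his bid remains a winner, and each winner is paid the supremum of his winning bids. Winning probabilities $x_e$ can be implemented truthfully in expectation if and only if $x_e(t,c_{-e})$ is non-increasing and integrable in $t$. The expected payment to $e$ is then
\[
p_e(c)=c(e)\,x_e(c)+\int_{c(e)}^\infty x_e(t,c_{-e})\,dt .
\]
\end{theorem}

\begin{definition}[Benchmarks $\nu$ and $\mu$~\cite{KKT,EGG}]
Let $S$ be a cheapest feasible set under $c$. A vector $b\ge c$ is \emph{admissible} if it agrees with $c$ outside $S$ and $S$ is a cheapest feasible set under $b$. The cheapest feasible sets under $b$ are called \emph{tight}. An admissible $b$ is an \emph{equilibrium} if every agent is omitted by some tight set. The minimum and the maximum of $b(S)$ over all equilibria are $\nu(c)$ and $\mu(c)$.
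\end{definition}

Neither value depends on the choice of $S$, and $\mu(c)$ is also the maximum of $b(S)$ over all admissible vectors~\cite{EGG}.

\begin{definition}[Frugality Ratio]
The \emph{$B$-frugality ratio} of a mechanism is the least $\phi$ such that its expected total payment is at most $\phi B(c)$ for every $c$. Its infima over deterministic, universally truthful and truthful-in-expectation mechanisms are $\Pdet_B$, $\Puni_B$ and $\Pexp_B$.
\end{definition}

\section{Monotone Closure}

A \emph{selection rule} maps each cost vector to a feasible set, possibly at random. Let $x_e(c)$ be the probability that it selects $e$. Its \emph{closure} selects $e$ with probability
\[
\bar x_e(c)=\sup_{t\ge c(e)}x_e(t,c_{-e}).
\]
To implement it, run the rule and add each unselected $e$ with probability $(\bar x_e-x_e)/(1-x_e)$. The result is feasible. For a deterministic rule, the closure hires $e$ exactly when the rule selects $e$ at some bid $t\ge c(e)$.

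\begin{lemma}\label{lem:closure}
Suppose that for each $c$ and $e$ there are finitely many pairs $(\pi_i,t_i)$ such that every $t\ge c(e)$ with $x_e(t,c_{-e})>0$ satisfies $t\le t_i$ and $x_e(t,c_{-e})\le\pi_i$ for some $i$. Then the closure is truthful in expectation and pays $e$ at most $\sum_i\pi_it_i$ on $c$. If the rule is deterministic, its closure is a deterministic truthful mechanism.
\end{lemma}
\begin{proof}
The function $\bar x_e(t,c_{-e})$ is non-increasing in $t$. For $t\ge c(e)$ it is at most $\sum_i\pi_i\mathbf 1[t\le t_i]$. Apply Theorem~\ref{thm:myerson}.
\end{proof}

The next theorem shows which features a separating example must have.

\begin{theorem}\label{thm:limits}
Let $B$ be any benchmark.
\begin{enumerate}
\item If $B(c')\le\kappa B(c)$ whenever $c\le c'\le2c$, then $\Puni_B\le2\kappa\,\Pexp_B$. In particular, $\Puni_B\le4\Pexp_B$ if $B$ is monotone and homogeneous.
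\item If the feasible sets are those that meet each of a family of sets of size at most $d$, then $\Pdet_B\le d\,\Pexp_B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take a truthful-in-expectation mechanism with winning probabilities $x_e$ and payments $p_e$.

1. Let $\Gamma=\{0\}\cup\{2^i:i\in\mathbb Z\}$, and let $\hat c$ be $c$ rounded up to $\Gamma^\calE$. For each $g\in\Gamma^\calE$, draw an outcome $S(g)$ of the mechanism in advance. Use the closure of the rule $c\mapsto S(\hat c)$. It pays $e$ at most the sum of those $t\in\Gamma$ with $t\ge\hat c(e)$ and $e\in S(t,\hat c_{-e})$. By monotonicity, $t\,x_e(t,\hat c_{-e})\le2\int_{t/2}^tx_e(s,\hat c_{-e})\,ds$. So this sum has expectation at most $2p_e(\hat c)$. Finally, $B(\hat c)\le\kappa B(c)$.

2. Hire $e$ when $x_e(c)\ge1/d$. This rule is monotone. It is feasible because $\sum_{e\in Q}x_e(c)\ge1$ for each set $Q$ of the family. A winner with threshold $t$ has $p_e(c)\ge t/d$.
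\end{proof}

\section{Set Cover Systems}\label{sec:sc}

In a set cover system every item determines a \emph{clause}, the set of agents who can provide it. A team is feasible if it meets all clauses.

Fix $r\ge3$ and put $\gamma=\sqrt r$. The agents are $r$ \emph{options} $o_1,\dots,o_r$, two agents $s$ and $a_0$, and $r$ groups. Group $j$ consists of an agent $a_j$ and two sets $P_j,Y_j$ of $r$ agents each. Thus $n=2r^2+2r+2$. Let $S_0=\{s\}\cup\bigcup_j(P_j\cup Y_j)$. The clauses are:
\begin{enumerate}
\item[(C1)] $\{s,a_0\}$, and $\{p,a_j\}$ for $p\in P_j$;
\item[(C2)] $\{y,e\}$ for $y\in Y_j$ and $e\in(P_j\cup Y_j)\setminus\{y\}$;
\item[(C3)] $\{y,s,o_j\}$ for $y\in Y_j$;
\item[(C4)] $\{e,o_1,\dots,o_r\}$ for $e\in S_0$.
\end{enumerate}

By (C4), a buyer who wants to do without a member of $S_0$ needs an option. A deterministic buyer must name that option, and then owes it its whole threshold. A randomized buyer can spread this debt over all $r$ options. Spreading is useless when only a few options are cheap, but (C2) and (C3) make the benchmark large in that case.

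Let $u_{\min}$ and $u_{\max}$ be the lowest and highest costs of an option, and let $h$ be the highest cost of any other agent. Let $\pi_j$ and $\zeta_j$ be the highest costs in $P_j$ and $Y_j$, and put $\zeta=\max_j\zeta_j$. The following lemma is proved in Appendix~\ref{app:nu}.

\begin{lemma}\label{lem:nu}
For every $c$, with $\nu=\nu(c)$,
\[
c(s),c(a_0)\le\nu,\qquad
\sum_j\bigl(c(P_j)+c(a_j)+r\zeta_j\bigr)\le2\nu,\qquad
\min\{ru_{\min},u_{\max}\}\le2\nu .
\]
\end{lemma}

The mechanism draws $i\in\{1,\dots,r\}$ uniformly and runs the closure of the following deterministic rule. Ties are broken by index, and $o_{r+1}=o_1$.
\begin{enumerate}
\item If $u_{\min}\le\gamma h$, select the cheapest option (case A). Otherwise, if $u_{\max}\le\gamma rh$, select the cheaper of $o_i$ and $o_{i+1}$ (case B). Otherwise, select $S_0$ and stop (case C).
\item If $c(s)>\max\{c(a_0),\gamma r\zeta\}$, select $a_0$. Otherwise select $s$.
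\item For each $j$, if $\pi_j>\max\{c(a_j)/\gamma,\gamma\zeta_j\}$, select $a_j$ and $Y_j$. Otherwise select $P_j$ and $Y_j$, but leave out the costliest member of $Y_j$ if $s$ was selected.
\end{enumerate}
The selected set meets all clauses.

\begin{theorem}\label{thm:sc-upper}
This mechanism is universally truthful and has $\nu$-frugality ratio $O(\sqrt r)$.
\end{theorem}
\begin{proof}
Fix $c$. By Lemma~\ref{lem:closure}, it suffices to bound the bids $t\ge c(e)$ at which the rule selects $e$. All other quantities below are evaluated at $c$, and we use Lemma~\ref{lem:nu} throughout. In particular, $h\le2\nu$.

An agent selected in case C has $t\le\min\{ru_{\min},u_{\max}\}/(\gamma r)\le2\nu/(\gamma r)$. There are $2r^2+1$ agents in $S_0$, so these bounds sum to $O(\gamma\nu)$.

In steps 2 and 3, the bounds are
\[
\begin{array}{ll}
t\le\max\{c(a_0),\gamma r\zeta\}&\text{for } s,\\[2pt]
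t\le c(s)&\text{for } a_0,\\[2pt]
t\le\gamma\pi_j&\text{for } a_j,\ j\ge1,\\[2pt]
t\le\max\{c(a_j)/\gamma,\ \gamma\zeta_j\}&\text{for a member of } P_j,\\[2pt]
t\le\max\{\pi_j/\gamma,\ c(s)/(\gamma r),\ \zeta_j\}&\text{for a member of } Y_j.
\end{array}
\]
The three terms in the last line correspond to $a_j$ being selected, $a_0$ being selected, and another member of $Y_j$ being left out. Since $r/\gamma=\gamma$, these bounds also sum to $O(\gamma\nu)$.

It remains to consider the options. Only the option that is cheapest at $c$ can be selected in case A, and then $t\le\gamma h\le2\gamma\nu$. In case B only $o_i$ or $o_{i+1}$ can be selected, and $t\le\min\{\gamma rh,u_{\max}\}$. If $u_{\min}>\gamma h$, this is at most $2\nu$. If $u_{\min}\le\gamma h$, only the cheapest option can reach case B by raising its bid. It is one of $o_i,o_{i+1}$ with probability $2/r$, so it contributes at most $2\gamma h\le4\gamma\nu$ in expectation.
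\end{proof}

Section~\ref{sec:sc-lower} shows that every deterministic mechanism has ratio at least $r$.

\subsection{Computational Issues}

The mechanism above runs in polynomial time, since its thresholds come from a few explicit comparisons. Randomized closure also gives efficient mechanisms in general, when the objective is the cost of the team. In this subsection costs are non-negative integers.

\begin{theorem}\label{thm:blackbox}
Suppose that an algorithm $\calA$ finds, for every cost vector of a set system, a feasible set within a factor $\lambda$ of the cheapest. Then there is a universally truthful mechanism that runs in polynomial time with oracle access to $\calA$ and hires a set of expected cost $O(\lambda\log n)\OPT$.
\end{theorem}
\begin{proof}
Let $\ell=\lceil\log_2n\rceil$. Independently for each $e$, put $\xi_e=2^i$ with probability $2^{-i-1}$ for $1\le i\le\ell$, and $\xi_e=1$ otherwise. Round each positive bid up to a power of two $\hat c(e)$, leave zero bids unchanged, and put $v(e)=\xi_e\hat c(e)$. Hire $e$ if $c(e)=0$, or if $e\in\calA(t,v_{-e})$ for some power of two $t\ge c(e)$.

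For fixed $\xi$ this rule is monotone. The hired set contains $\calA(v)$, so it is feasible. Since $\calE\setminus\{e\}$ is feasible, only $t\le\lambda v(\calE\setminus\{e\})$ needs to be tried. Hence winners and thresholds can be computed in polynomial time.

Let $S^*$ be a cheapest feasible set. Its members cost $\OPT$. We have $\Pr[\xi_e=2^i]\ge2^{-i-1}$ for $0\le i\le\ell$. So the agents hired with $t=2^i\hat c(e)$ for some $i\le\ell$ have expected cost at most
\[
2\sum_e\sum_{i=0}^\ell\Pr[\xi_e=2^i]\,2^i\hat c(e)\Pr\bigl[e\in\calA(2^i\hat c(e),v_{-e})\bigr]
=2\,\Ex\,v(\calA(v))\le2\lambda\,\Ex\,v(S^*).
\]
Any other hired agent $e\notin S^*$ of positive cost has $nc(e)\le t\le\lambda v(S^*)$. Together these agents cost at most $\lambda v(S^*)$. Finally, $\Ex\,v(S^*)\le(\ell+2)\OPT$.
\end{proof}

\section{Partition Systems}\label{sec:part}

The second separation comes from a coordination problem. There are $r$ labels, and label $j$ holds a number $f_j$. For each vector $f$ we are given a partition $\Pi_f$ of the labels into $q$ blocks, and we must choose a block. As with threshold payments, label $j$ is charged whenever it would be chosen for \emph{some} value of $f_j$. If we choose a uniformly random block, each label is chosen with probability $1/q$ whatever its value. Truthfulness in expectation then charges it only $1/q$. For suitable partitions, any deterministic choice is charged for a constant fraction of the labels.

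Let $q$ be a multiple of $8$, and put $D=\lceil\log_2q\rceil+3$, $r=qD$ and $M=64r$. For $J\subseteq[r]$, let $V_J$ be the set of vectors $f$ with $f_j=0$ for $j\in J$ and $f_j\in\{M+1,\dots,2M\}$ for $j\notin J$.

\begin{lemma}\label{lem:part}
There are partitions $\Pi_f$ of $[r]$ into $q$ blocks of size $D$, one for each $f\in\{0,\dots,2M\}^r$, with the following property. Let $|J|\le r/8$. For $j\notin J$, let $h_j:V_J\to\{0,1\}$ be a function that does not depend on $f_j$. Then, for $f$ uniform in $V_J$,
\[
\Pr\bigl[\text{some block of $\Pi_f$ lies in } J\cup\{j:h_j(f)=1\}\bigr]\le\frac14+\frac8{3r}\,\Ex\sum_{j\notin J}h_j(f).
\]
\end{lemma}

The proof is in Appendix~\ref{app:part}. We fix such partitions.

The number $f_j$ will be the total cost of a bundle of agents. Feasibility cannot refer to costs, so the set system cannot prescribe $\Pi_f$ directly. We make the benchmark prescribe it. For each $j$ and $v$ there is a \emph{tag} $X_{j,v}$, and using the partition $\Pi_f$ requires hiring all tags except the $X_{j,f_j}$. The benchmark will be large enough to pay for $X_{j,v}$ only when $v$ is \emph{not} the true value of $f_j$.

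\paragraph{The agents.} Put
\[
R=r(2M+1),\quad H=r^2M,\quad\tau=2(R+1)H,\quad m=q\tau^4,\quad\alpha=rM\tau^3 .
\]
A \emph{bundle} is a set of $m$ agents. The \emph{core} consists of
\begin{itemize}
\item label bundles $L_1,\dots,L_r$;
\item $R$ tag bundles $X_{j,v}$, for $j\in[r]$ and $v\in\{0,\dots,2M\}$;
\item one spare bundle $Y$;
\item $\tau$ single agents called \emph{coins}, which serve as a unit of cost.
\end{itemize}
It has $n_0=(r+R+1)m+\tau$ agents. Put
\[
U=\tau(\tau-1)+2,\qquad\varepsilon=1/(12Mq\tau n_0),\qquad k=rM\tau/\varepsilon .
\]
Outside the core there are a \emph{guard} $w$ and a set $Z$ of \emph{auditors}, divided into $U$ groups $Z_u$ of size $k$. The parameters satisfy
\begin{equation}\label{eq:par}
Uk\varepsilon\le\alpha,\qquad\frac{qn_0}{\varepsilon k}\le\alpha,\qquad\frac{rmM}{q\tau}=\alpha,\qquad U,\,qR\le\alpha,\qquad k\ge n_0 .
\end{equation}
For the second inequality, use $n_0\le9rMm$ and $9q^2\le rM$. Since $\tau=O(r^5)$, the number of agents is $n=O(r^{47})$. Hence $q=\Omega(n^{1/50})$.

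\paragraph{The feasible sets.} We use three kinds of subsets of the core.
\begin{itemize}
\item A \emph{pattern} is given by $f\in\{0,\dots,2M\}^r$ and a block of $\Pi_f$. It consists of the label bundles of that block, all tags except $X_{1,f_1},\dots,X_{r,f_r}$, and all coins.
\item An \emph{escape set} consists of $Y$ and all coins but one.
\item A \emph{test set} is given by a set $K$ of tags and at most one \emph{dropped} label bundle $L_j$ with a price $\pi$. The price $\pi=2M$ is always allowed, and $\pi=v$ is allowed if $X_{j,v}\in K$. If nothing is dropped, $\pi=0$. The set consists of the label bundles not dropped, the tags in $K$, and any $R+1-|K|+\pi$ coins.
\end{itemize}
A test set has between $1$ and $\tau-1$ coins. Each auditor group $Z_u$ has its own family $\calA_u$:
\begin{itemize}
\item $\calA_1$ consists of the test sets that drop nothing.
\item For $\calA_2$, start with a test set that either has $K=\emptyset$ and drops nothing, or has $K=\{X_{j,v}\}$ and drops $L_j$ at price $v$. Add all but one agent of every tag outside $K$.
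\item For each ordered pair of distinct coins $y,y'$, the family $\calA_{y,y'}$ consists of the test sets that contain $y$ and not $y'$.
\end{itemize}
A set is feasible if it contains one of the following:
\begin{enumerate}
\item[(F1)] $A\cup\{w\}\cup Z$, where $A$ is a pattern, an escape set or a test set;
\item[(F2)] $A\cup\{w\}\cup(Z\setminus\{z\})$, where $z\in Z_u$ and $A\in\calA_u$;
\item[(F3)] $\calE\setminus\{w\}$.
\end{enumerate}
This system is monopoly-free.

\paragraph{The benchmark.} Given $c$, let $\sigma=c(\calE)$ and $f_j=c(L_j)$. Let $\zeta$ be the highest cost of an auditor and $\rho$ the lowest cost of a coin. Let $G$ be the least cost of a test set and $G_u$ the least cost in $\calA_u$. Put
\[
\Delta=\max_uG_u-G\ge0 .
\]
Note that $\Delta$ depends only on the labels, tags and coins. For a tag $X=X_{j,v}$, put $\theta_X=\rho+\max\{f_j-v\rho,0\}$, and call $X$ \emph{far} if $|f_j-v\rho|\ge\rho/2$.

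The first lemma below says that the auditors amplify $\Delta$. The second describes the cost vectors for which $\Delta$ is small. Both are proved in Appendix~\ref{app:mu}.

\begin{lemma}\label{lem:mu}
We have $\mu(c)\ge\sigma/3$ and $\mu(c)\ge(k-1)\max\{\Delta,\zeta,2c(w)-\sigma\}$.
\end{lemma}

\begin{lemma}\label{lem:struct}
Let $\eta=3M\Delta$.
\begin{enumerate}
\item[(a)] Every coin costs at most $\rho+\Delta$, and $f_j\le2M\rho+\eta$ for all $j$.
\item[(b)] If $\eta<\rho/2$, then $c(X)\ge\theta_X-\eta$ for every far tag $X$.
\item[(c)] For every tag $X$, either $c(X)\le\theta_X+\eta$, or all but one of its agents cost at most $\eta$ in total.
\end{enumerate}
\end{lemma}

\paragraph{The mechanism.} We take the closure of the rule that follows the first applicable case below.
\begin{enumerate}
\item If $c(w)\ge3\sigma/4$, select everyone except $w$.
\item If $\zeta\ge\varepsilon\sigma$, select everyone except a costliest auditor.
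\item If $\Delta\ge\varepsilon\sigma$, select $w$, $Z$ and the escape set that omits a costliest coin.
\item If $\rho\le\sigma/(q\tau)$, select $w$, $Z$, all labels and all coins.
\item Otherwise, round each $f_j/\rho$ to a nearest $g_j\in\{0,\dots,2M\}$. Select $w$, $Z$ and the pattern given by $g$ and a uniformly random block of $\Pi_g$.
\end{enumerate}

\begin{theorem}\label{thm:p-upper}
This mechanism is truthful in expectation and has $\mu$-frugality ratio $O(\alpha)$.
\end{theorem}
\begin{proof}
Fix $c$ and write $\mu=\mu(c)$. Suppose that the rule selects $e$ at $c'=(t,c_{-e})$, where $t\ge c(e)$. Primes denote quantities at $c'$, so $\max\{\sigma,t\}\le\sigma'\le\sigma+t$. We bound $t$ in each case and add the bounds, as in Lemma~\ref{lem:closure}. By Lemma~\ref{lem:mu}, $\sigma=O(\mu)$ and $\Delta,\zeta=O(\mu/k)$. Also, $\tau\rho\le\sigma$.

\emph{Case 1.} Here $e\ne w$ and $c(w)\ge3\sigma'/4$. So $t\le4c(w)/3$ and $2c(w)-\sigma\ge2c(w)/3$. Hence $t=O(\mu/k)$, and the total is $O(U\mu)$.

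\emph{The guard in cases 2--5.} We have $t<3\sigma'/4$, so $t\le3\sigma$.

\emph{Other agents in case 2.} A selected auditor has $t\le\zeta$. A core agent has $t\le\sigma'\le\zeta/\varepsilon$. The total is $O(U+n_0/(\varepsilon k))\mu$.

\emph{Auditors in cases 3--5.} We have $t<\varepsilon\sigma'$, so $t\le2\varepsilon\sigma$. The total is $O(Uk\varepsilon)\mu$.

\emph{The spare bundle in case 3.} Here $\Delta'=\Delta$, so $t\le\sigma'\le\Delta/\varepsilon$. The total is $O(n_0/(\varepsilon k))\mu$.

\emph{Coins in cases 3--5.} Every other coin costs at most $\rho+\Delta$. In case 3 this bounds $t$. In cases 4 and 5, Lemma~\ref{lem:struct}(a) gives $t\le\rho'+\Delta'\le\rho+\Delta+\varepsilon(\sigma+t)$. Thus $t\le2(\rho+\Delta+\varepsilon\sigma)$, and the total is $O(\mu)$.

\emph{Labels in cases 4 and 5.} Here $\rho'=\rho$. Lemma~\ref{lem:struct}(a) at $c'$ gives $t\le2M\rho+(\sigma+t)/(q\tau)$, so
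\[
t\le4M\rho+2\sigma/(q\tau).
\]
In particular, $\sigma'\le2\sigma$. In case 4 we have $\rho\le2\sigma/(q\tau)$. In case 5 we have $\rho\le\sigma/\tau$, and $e$ is selected with probability $1/q$. Each case therefore contributes $O(M\sigma/(q\tau))$ per agent. The total is $O(rmM/(q\tau))\mu$.

\emph{Tags in case 5.} Let $e\in X$. Then $X$ is far, $\rho$ and $\theta_X$ are the same at $c$ and $c'$, and
\[
t\le\sigma'<q\tau\rho\le q\sigma .
\]
If $\Delta\ge\varepsilon\sigma$, the total is at most $qn_0\Delta/\varepsilon=O(qn_0/(\varepsilon k))\mu$.

Now let $\Delta<\varepsilon\sigma$. Then $\eta$ and $\eta'$ are both less than $\bar\eta=3M\varepsilon q\tau\rho=\rho/(4n_0)$. In each tag fix one agent who is costliest at $c$. These agents contribute at most $qR\sigma$. We claim that any other $e\in X$ has
\[
t\le c(e)+2\bar\eta .
\]
By Lemma~\ref{lem:struct}(b), $c(X)\ge\theta_X-\bar\eta$. Apply Lemma~\ref{lem:struct}(c) at $c'$. If $c'(X)\le\theta_X+\bar\eta$, the claim follows. Otherwise all agents of $X$ except one cost at most $\bar\eta$ in total at $c'$. If the exception were $e$, then $c(X\setminus\{e\})\le\bar\eta$. Since $X\setminus\{e\}$ contains an agent at least as costly as $e$ at $c$, we would get $c(X)\le2\bar\eta<\theta_X-\bar\eta$, a contradiction. So $e$ is not the exception, and $t\le\bar\eta$. This proves the claim. The remaining tag agents thus contribute at most $\sigma+2n_0\bar\eta\le2\sigma$.

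By~\eqref{eq:par}, each of these totals is $O(\alpha\mu)$.
\end{proof}

\section{Lower Bounds}

Both lower bounds rest on one consequence of Theorem~\ref{thm:myerson}. If a deterministic truthful mechanism hires $e$ at bid $t$, then it pays $e$ at least $t$ when his bid drops to zero.

\subsection{Set Cover Systems}\label{sec:sc-lower}

\begin{theorem}\label{thm:sc-lower}
On the system of Section~\ref{sec:sc}, every deterministic truthful mechanism has $\nu$-frugality ratio at least $r$.
\end{theorem}
\begin{proof}
Let $N$ be the set of agents that are not options. Let $c^0$ give cost $1$ to the options and cost $0$ to $N$. For $p\in P_j$ and $0<t<1$, let $c^p$ be $c^0$ with the cost of $p$ raised to $t$. Let $c^{p,i}$ be $c^p$ with the cost of $o_i$ lowered to $0$.

First, $\nu(c^0)\le1$. Take $S=S_0$ and raise the bid of $s$ to $1$. By (C4), every feasible set now costs at least $1$. The set $S_0$ is tight, and so is $(N\cup\{o_j\})\setminus\{s,e\}$ for every $j$ and every $e\in P_j\cup Y_j$. Each agent is omitted by one of these sets.

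Second, $\nu(c^{p,i})\le t$. Take $S=(N\cup\{o_i\})\setminus\{p\}$ and raise the bid of $a_j$ to $t$. By (C1), every feasible set now costs at least $t$. The sets $S_0$ and $S\setminus P_j$ are tight, and so is $(N\cup\{o_i\})\setminus\{a_j,e\}$ for every $e\in S_0\setminus P_j$. Again each agent is omitted by one of them.

Consider a mechanism with finite ratio $\phi$, and let $t<\min\{1,1/\phi\}$. If it hired $o_i$ on $c^p$, it would pay at least $1>\phi t$ on $c^{p,i}$. So it hires no option on $c^p$, and by (C4) it hires $p$. Therefore it pays each of the $r^2$ agents of $\bigcup_jP_j$ at least $t$ on $c^0$. This gives $\phi\ge r^2\min\{1,1/\phi\}$, so $\phi\ge r$.
\end{proof}

\subsection{Partition Systems}

Call a cost vector \emph{regular} if it has the following form. Coins cost $1$, and the guard and the auditors cost $0$. Each bundle has one \emph{marked} agent, and its other agents cost $0$. The marked agents of $Y$ and of the tags cost $H$. The marked agent of $L_j$ costs $f_j$, where $f\in V_J$ for some $J$. A \emph{lowering} of a regular vector sets to zero the cost of one bundle, which is $Y$, a label bundle, or a tag of the form $X_{j,f_j}$.

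\begin{lemma}\label{lem:regular}
If $c$ is a lowering of a regular vector, then $\mu(c)\le6\tau$.
\end{lemma}
\begin{proof}
We have $\sigma\le\tau+(R+1)H+2rM\le2\tau$. Adding a tag of cost $H$ to a test set adds $H-1\ge2M$ to its cost, while dropping a label bundle saves at most $2M$. Dropping at price $2M$ saves nothing. So if no tag was lowered, it is optimal to take $K=\emptyset$ and drop nothing. If $X_{j,f_j}$ was lowered, it is optimal to take $K=\{X_{j,f_j}\}$, and then to drop either nothing or $L_j$ at price $f_j$.

All coins cost the same, and the agents added in $\calA_2$ can be chosen to cost $0$. Hence $G_u=G$ for all $u$. Also $G\le2rM+R+1\le\tau-1$, while the sets in (F3) and those built from patterns or escape sets cost at least $\tau-1$. So $S=A\cup\{w\}\cup Z$ is a cheapest feasible set when $A$ is a cheapest test set.

For admissible $b$ and feasible $T$, we have
\[
\sum_{e\in S\setminus T}\bigl(b(e)-c(e)\bigr)\le c(T)-c(S).
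\]
Each auditor and each coin is omitted by a set of type (F2) that costs $c(S)$, so $b$ agrees with $c$ on these agents. An escape set omits all labels and tags, and (F3) omits $w$. Thus $b(S)\le c(S)+2\sigma\le6\tau$.
\end{proof}

\begin{theorem}\label{thm:p-lower}
There is a distribution on lowerings of regular vectors under which every deterministic truthful mechanism pays at least $rmM/256$ in expectation. Hence every universally truthful mechanism has $\mu$-frugality ratio at least $q\alpha/1536$.
\end{theorem}
\begin{proof}
Draw a regular vector $c$ as follows. Choose $J$ uniformly among the sets of size $r/8-1$, choose $f$ uniformly in $V_J$, and mark an independent uniform agent in each bundle. Define three lowerings of $c$:
\begin{itemize}
\item $c^Y$ lowers $Y$;
\item $c^X$ lowers $X_{j,f_j}$ for a uniform $j\in[r]$;
\item $c^L$ lowers $L_j$ for a uniform $j\notin J$.
\end{itemize}
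Our distribution is their uniform mixture. Fix a deterministic truthful mechanism, and let $P$ denote its total payment.

Let $\pi_Y$ be the probability that the marked agent of $Y$ wins on $c$. The vector $c^Y$ is independent of which agent of $Y$ was marked, and every agent who would win with bid $H$ is paid at least $H$ on $c^Y$. Therefore $\Ex P(c^Y)\ge mH\pi_Y$. Let $\pi_X$ be the probability that, for some $j$, the marked agent of $X_{j,f_j}$ wins on $c$. The same argument gives $\Ex P(c^X)\ge mH\pi_X/r$. So if $\pi_X+\pi_Y\ge1/2$, then
\[
\Ex P(c^X)+\Ex P(c^Y)\ge mH/(2r)=rmM/2 .
\]

Now suppose that $\pi_X+\pi_Y<1/2$. For $j\notin J$, let $h_j=1$ if the marked agent of $L_j$ would win with bid $M+1$, the other bids being as in $c$, and let $h_j=0$ otherwise. For fixed $J$ and fixed marks, $h_j$ is a function of $f$ that does not depend on $f_j$. If all of $L_j$ wins on $c$, then $h_j=1$.

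With probability more than $1/2$, the winning set contains neither $Y$ nor any tag $X_{j,f_j}$. It then contains a test set or a pattern, and the pattern must belong to the vector $f$. A test set contains all label bundles but at most one. In both cases the winning set contains the label bundles of some block of $\Pi_f$, and this block lies in $J\cup\{j:h_j=1\}$. Lemma~\ref{lem:part} now gives $\Ex\sum_{j\notin J}h_j\ge3r/32$.

Let $L_j$ be the bundle lowered in $c^L$. Then $\Ex h_j\ge3/32$, so the agents of $L_j$ are paid at least $3mM/32$ in expectation on $c^L$. Given $c^L$, the index $j$ is uniform among the $r/8$ label bundles of cost zero. Therefore $\Ex P(c^L)\ge3rmM/256$.

In both cases the mixture has expected payment at least $rmM/256$. By linearity, this also holds for every lottery over deterministic truthful mechanisms. Divide by $6\tau$ using Lemma~\ref{lem:regular}, and recall that $rmM/\tau=q\alpha$.
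\end{proof}

\begin{coro}\label{cor:barrier}
\begin{enumerate}
\item On the set cover systems, $\Pdet_\nu=\Omega(n^{1/2})$. Yet for every distribution of costs, some deterministic truthful mechanism of finite frugality ratio has expected payment $O(n^{1/4})\,\Ex\,\nu(c)$.
\item On the partition systems, $\Pdet_\mu\ge\Puni_\mu=\Omega(n^{1/50})\,\Pexp_\mu$. Moreover, for some correlated prior, every deterministic truthful mechanism pays $\Omega(n^{1/50})$ times as much in expectation as the mechanism of Theorem~\ref{thm:p-upper}.
\end{enumerate}
\end{coro}
\begin{proof}
The mechanism of Theorem~\ref{thm:sc-upper} is a uniform lottery over $r$ deterministic mechanisms. Each of them has finite ratio, and one of them pays at most the average. Together with Theorem~\ref{thm:sc-lower}, this gives part 1. Part 2 follows from Theorem~\ref{thm:p-upper}, Lemma~\ref{lem:regular} and Theorem~\ref{thm:p-lower}.
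\end{proof}

\section{Conclusions and Open Problems}

On general set systems, the price of truthfulness depends polynomially on which kind of truthfulness is required. A general theory of deterministic frugality will therefore need lower bounds that fail for randomized mechanisms.

We have not determined the largest possible gaps. Theorem~\ref{thm:limits} bounds them by $n$, far above our examples. Our two separations also use different benchmarks, and we do not know whether both occur for the same one. The systems were built for the purpose, so it would be interesting to know whether randomization helps for matchings, or for $k$ edge-disjoint paths under $\nu$. Finally, we do not know whether the factor $\log n$ in Theorem~\ref{thm:blackbox} is necessary.

\appendix

\section{Proof of Lemma~\ref{lem:nu}}\label{app:nu}

Let $b$ be an equilibrium attaining $\nu$, so that every tight set costs $\nu$ under $b$. A tight set that omits one of $s,a_0$ contains the other. This gives the first bound.

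Take $y\in Y_j$ and a tight set $T$ omitting $y$. Then $T$ contains $P_j$, the rest of $Y_j$, an option, and $s$ or $o_j$. Exchanging $y$ for another $y'\in Y_j$ keeps the set feasible, so $b(y)\ge b(y')$. Thus all members of $Y_j$ have the same bid $\beta_j\ge\zeta_j$. The set $(T\cup\{y,a_j\})\setminus P_j$ is also feasible, so
\[
b(P_j)\le\beta_j+b(a_j).
\]
A tight set that omits a member of $P_j$ contains $a_j$, and stays feasible if $a_j$ is replaced by $P_j$. Hence $b(a_j)\le b(P_j)$. Every feasible set contains $r-1$ members of $Y_j$, and contains $P_j$ or $a_j$. Therefore
\begin{equation}\label{eq:beta}
\nu\ge\sum_j\bigl((r-1)\beta_j+b(a_j)\bigr).
\end{equation}
We have $c(P_j)+c(a_j)+r\zeta_j\le(r+1)\beta_j+2b(a_j)$. Since $r\ge3$, the second bound follows.

For the third, we may assume that $c(o_j)>\nu$ for some $j$. A tight set $T$ omitting a member of $Y_j$ cannot contain $o_j$. So it contains $s$ and some other option. Compare $T$ with $S_0$ in group $i$. If $T$ omits a member of $Y_i$, it saves at most $\beta_i$. If it omits part of $P_i$, it contains $a_i$ and $Y_i$, and saves at most $b(P_i)-b(a_i)\le\beta_i$. Hence
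\[
0\le b(S_0)-b(T)\le\sum_i\beta_i-u_{\min}.
\]
By~\eqref{eq:beta}, $ru_{\min}\le r\nu/(r-1)\le2\nu$.\qed

\section{Proof of Lemma~\ref{lem:part}}\label{app:part}

Choose the partitions uniformly and independently. Fix $J$ and the functions $h_j$, and let $N=|V_J|=M^{r-|J|}$. Call $f\in V_J$ \emph{bad} if $\sum_jh_j(f)\le3r/8$ and some block of $\Pi_f$ lies in $J\cup\{j:h_j(f)=1\}$.

Under the first condition, this set has at most $r/2$ elements. A given block lies in it with probability at most $2^{-D}$. So each $f$ is bad with probability at most $q2^{-D}\le1/8$, independently of the others. By Hoeffding's inequality, more than $N/4$ vectors are bad with probability at most $e^{-N/32}$.

There are at most $2^{rN/M}=2^{N/64}$ choices of the functions $h_j$. Thus, for a given $J$, some choice has more than $N/4$ bad vectors with probability at most $e^{-N/64}$. This is less than $2^{-r}$, since $N>64r$. By a union bound over $J$, there are partitions for which at most a quarter of the vectors are bad, for every $J$ and every choice of functions. Markov's inequality bounds the probability that $\sum_jh_j(f)>3r/8$, and the lemma follows.\qed

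\section{Analysis of the Benchmark for Partition Systems}\label{app:mu}

\begin{proof}[Proof of Lemma~\ref{lem:mu}]
Let $S$ be a cheapest feasible set, of cost $\OPT$. Let $\OPT_{-e}$ be the least cost of a feasible set omitting $e$. For each $e\in S\cap(Z\cup\{w\})$, put
\[
b(e)=c(e)+\OPT_{-e}-\OPT,
\]
and let $b=c$ elsewhere. No feasible set omits two agents of $Z\cup\{w\}$. So $b$ is admissible, and $\mu(c)\ge b(S)$.

For $z\in S\cap Z_u$ we have $b(z)=G_u+c(w)+c(Z)-\OPT$. The sets in (F1), (F2) and (F3) show that $\OPT$ is at most each of
\[
G+c(w)+c(Z),\qquad G_u+c(w)+c(Z)-\max_{z'\in Z_u}c(z'),\qquad\sigma-c(w).
\]
Hence $b(z)$ is at least each of $G_u-G$, $\max_{z'\in Z_u}c(z')$ and $2c(w)-\sigma$. Since $S$ contains at least $k-1$ members of $Z_u$, the second bound follows.

Whether or not $w\in S$, we have $b(S)\ge\OPT_{-w}=\sigma-c(w)$. Adding twice this inequality to $\mu(c)\ge2c(w)-\sigma$ gives $3\mu(c)\ge\sigma$.
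\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:struct}]
Take distinct coins $y,y'$ and a cheapest set in $\calA_{y,y'}$. Replacing $y$ by $y'$ gives a test set, so $c(y)-c(y')\le\Delta$. Thus all coins have costs in $[\rho,\rho+\Delta]$.

Let $A_1$ be a cheapest set in $\calA_1$. Let $A_2$ be the test set from which a cheapest set in $\calA_2$ is obtained. Both cost at most $G+\Delta$, and the agents added to $A_2$ cost at most $\Delta$ in total.

Suppose that we turn $A_1$ or $A_2$ into another test set, adding or removing at most $2M$ coins in the process. The \emph{nominal change} is the change in cost when each of these coins is valued at $\rho$. The true change is at least $-\Delta$, and it exceeds the nominal change by at most $2M\Delta$. So every nominal change is at least $-\eta$.

(a) Dropping $L_j$ from $A_1$ at price $2M$ has nominal change $2M\rho-f_j$.

(b) Let $X=X_{j,v}$, and suppose first that $f_j\ge v\rho+\rho/2$. If $X$ were a tag of $A_1$, dropping $L_j$ at price $v$ would have nominal change at most $-\rho/2<-\eta$. So it is not. Adding $X$ to $A_1$ and dropping $L_j$ at price $v$ has nominal change $c(X)-\theta_X$, which is therefore at least $-\eta$.

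Now suppose that $f_j\le v\rho-\rho/2$. If $X$ were the tag of $A_2$, restoring $L_j$ would have nominal change at most $-\rho/2<-\eta$. So it is not. Adding $X$ to $A_2$ has nominal change $c(X)-\rho=c(X)-\theta_X$, which is at least $-\eta$.

(c) If $X=X_{j,v}$ is not a tag of $A_2$, then all but one of its agents were added to $A_2$. They cost at most $\Delta\le\eta$. If it is, then removing $X$ and restoring $L_j$ has nominal change $\rho+f_j-v\rho-c(X)\le\theta_X-c(X)$. Hence $c(X)\le\theta_X+\eta$.
\end{proof}

\end{document}
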